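\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ge}{\epsilon}
\newcommand{\Gl}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\hatna}{\widehat{\nabla}}
\newcommand{\Qh}{\widehat{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{A proof of the optimality of the hexagonal array among densely packed elastic and conducting composites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare all periodic arrangements of equal disks having a given area fraction. We prove that, above a threshold area fraction smaller than $\pi/\sqrt{12}$, the hexagonal array has the least effective bulk and shear moduli if the disks are hard, the least effective conductivity if they are perfect conductors, and the greatest effective bulk modulus if they are holes. These inequalities are exact, the optimizer is unique, and the threshold does not depend on the period cell or on the number of disks in it. The proof localizes a variational principle to Delaunay triangles. The energy of a triangle is shown to be uniformly holomorphic in the rescaled gaps, and this turns a leading order formula of Flaherty-Keller type into a strict concavity estimate.
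\end{abstract}

\section{Introduction}

When the inclusions of a high contrast composite almost touch, the effective properties are governed by the narrow gaps between them. They therefore depend strongly on the arrangement of the inclusions, and not only on their area fraction. We recall first what is known for a given arrangement, and then what is known about comparing different arrangements. General background can be found in \cite{Milton}.

Keller \cite{Keller} found that the effective conductivity of a square array of perfectly conducting disks grows like the inverse square root of the gap. Flaherty and Keller \cite{FK} derived analogous formulas for elastic moduli, for hard inclusions and for holes. Berlyand and Kolpakov \cite{BK} justified Keller's formula as part of a network approximation for irregular arrays. Kang and Yu \cite{KY} proved the formula for hard inclusions by means of primal and dual variational principles, and Li and Li \cite{LL} extended it to flatter inclusions. In all these results the arrangement is prescribed.

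It is natural to ask which arrangement of equal disks is extremal at a given area fraction. The Hashin-Shtrikman bounds do not answer this question, since they remain finite at close packing. The expected answer is the hexagonal array. Perturbations of regular arrays were studied by Kozlov \cite{Kozlov} and by Berlyand and Mityushev \cite{BM}. Mityushev and Rylko \cite{MR} used series expansions to obtain minimality of the hexagonal array for conductivity when the concentration is not high. For dense packings, Mityushev \cite{Mit} minimized the energy of the approximating network. We know of no proof of optimality for the true effective conductivity in the dense regime, or for the elastic moduli. The purpose of this paper is to give one.

An asymptotic formula alone cannot settle the question. Its remainder is larger than the difference between the hexagonal array and a small perturbation of it. Moreover, an effective modulus is not a sum of pair interactions, and competitors may contain any number of vacancies, dislocations and grains.

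We construct a test function triangle by triangle, in such a way that it is the exact solution when the array is hexagonal. The problem then reduces to an inequality for a function of the three gaps of a triangle. The Flaherty-Keller calculation shows that this function behaves like $\sqrt{g_1}+\sqrt{g_2}+\sqrt{g_3}$, which is strictly concave. The main new point is that, after rescaling, the function has a uniformly bounded holomorphic extension. By Montel's theorem, the concavity of the leading term passes to the function itself, and no expansion of the remainder is needed.

Summing a cell inequality with the area as Lagrange multiplier is a classical idea from packing theory \cite{FT}. It is used for a Wasserstein energy in \cite{BPT}; see \cite{Theil} for crystallization with pair potentials. Our treatment of the Delaunay triangulation is modelled on the proof of Thue's theorem in \cite{CW}.

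The result has two limitations. The threshold is obtained by compactness and is not explicit. Also, intermediate area fractions and inclusions of finite contrast are not covered.

The theorem is stated in section \ref{sec:main}, and the dual principle in section \ref{sec:dual}. Test functions are constructed in section \ref{sec:test}, and the concavity estimate is proved in section \ref{sec:concave}. Section \ref{sec:proof} completes the proof.

\section{Optimality of the hexagonal array}\label{sec:main}

Let $X\subset\Rbb^2$ be a periodic set with an arbitrary period cell $Y$ containing $n\ge1$ of its points. We assume that distinct points of $X$ are more than $2$ apart. The inclusions are the closed unit disks centered at the points of $X$, and their complement $\Omega$ is the matrix. The area fraction is $\phi=n\pi/|Y|$. For $\phi<\phi_{\max}:=\pi/\sqrt{12}$ define $\Ge>0$ by
\[
\phi=\phi_{\max}(1+\Ge/2)^{-2}.
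\]
The hexagonal lattice $X_\Ge$ of spacing $2+\Ge$ then has the same area fraction as $X$.

We write $z=(x,y)$ for points of the plane, $\langle\cdot\rangle$ for the average over $Y$, and $\hatna$ for the symmetric gradient. The matrix has the elasticity tensor $\Cbb\xi=\Gl(\operatorname{tr}\xi)I+2\mu\xi$, where $\mu>0$ and $\Gl+\mu>0$. For hard inclusions the effective tensor is given by
\beq\label{primal}
\Cbb_*\xi:\xi=\min\big\{\langle 1_\Omega\,\Cbb\hatna u:\hatna u\rangle :\ u-\xi z\in H^1_{\rm per}(Y),\ \hatna u=0 \mbox{ in the disks}\big\}.
\eeq
The effective bulk and shear moduli are defined by
\[
\frac1{K_*}=\Cbb_*^{-1}I:I,\qquad \frac2{\mu_*}=\sum_{j=1}^2\Cbb_*^{-1}H_j:H_j,\qquad
H_1=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad H_2=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
If $\Cbb_*$ is isotropic these are the usual moduli. In general they are harmonic means over directions, and we assume no isotropy.

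For perfectly conducting disks in a matrix of unit conductivity, the effective matrix $a_*$ is defined as in \eqref{primal}, with a scalar $u$ which is constant in each disk. We put $2/\sigma_*=\operatorname{tr}a_*^{-1}$. For holes, the effective bulk modulus $K_\circ$ is defined by
\beq\label{holes}
4K_\circ=\min\big\{\langle 1_\Omega\,\Cbb\hatna u:\hatna u\rangle :\ u-z\in H^1_{\rm per}(Y)\big\}.
\eeq

For $p\in X$ let $2+g_1(p),\dots,2+g_6(p)$ be the six smallest distances from $p$ to other points of $X$. We measure the disorder of $X$ by
\[
D(X)=\frac1n\sum_{p\in X\cap Y}\sum_{j=1}^6\min\Big\{1,\big(\sqrt{g_j(p)}-\sqrt\Ge\big)^2\Big\}.
\]

\begin{theorem}[Optimality of the hexagonal array]\label{thm}
There are $\phi_0<\phi_{\max}$ and $c>0$, depending only on $\Gl$ and $\mu$, such that for every $X$ with $\phi_0<\phi<\phi_{\max}$,
\beq\label{mainineq}
\min\left\{\frac{K_*(X)}{K_*(X_\Ge)},\ \frac{\mu_*(X)}{\mu_*(X_\Ge)},\ \frac{\sigma_*(X)}{\sigma_*(X_\Ge)},\ \frac{K_\circ(X_\Ge)}{K_\circ(X)}\right\}\ \ge\ 1+c\,\frac{D(X)}{\Ge}.
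\eeq
Each of the four ratios equals $1$ only if $X$ is congruent to $X_\Ge$.
\end{theorem}

As $\Ge\to0$, the optimal values satisfy
\beq\label{asym}
\begin{aligned}
K_*(X_\Ge)&\sim\frac{\sqrt3\,\pi(\Gl+2\mu)}{2\sqrt\Ge}, &\qquad
\mu_*(X_\Ge)&\sim\frac{\sqrt3\,\pi(\Gl+3\mu)}{4\sqrt\Ge},\\
\sigma_*(X_\Ge)&\sim\frac{\sqrt3\,\pi}{\sqrt\Ge}, &
K_\circ(X_\Ge)&\sim\frac{2\mu(\Gl+\mu)\sqrt\Ge}{\sqrt3\,\pi(\Gl+2\mu)}.
\end{aligned}
\eeq
These are the Keller and Flaherty-Keller formulas for the hexagonal array (see also \cite{PMM,DSGT}), and we recover them along the way. By Theorem \ref{thm} they are sharp bounds for all dense packings.

From now on, $A\lesssim B$ means $A\le CB$ with $C$ depending only on $\Gl$ and $\mu$. Holes are treated at the end of section \ref{sec:proof}.

\section{Dual variational principle}\label{sec:dual}

The quantities $\sigma_*$, $K_*$ and $\mu_*$ can be handled together. Consider the following three cases, in which $q$ is a homogeneous polynomial of degree $k$ with one or two components:
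\[
\begin{array}{llll}
\mbox{(C)} & k=1, & q=(x,y), & W_X=2/\sigma_*,\\[2pt]
\mbox{(B)} & k=2, & q=(x^2+y^2)/2, & W_X=1/K_*,\\[2pt]
\mbox{(S)} & k=2, & q=((x^2-y^2)/2,\ xy),\quad & W_X=2/\mu_*.
\end{array}
\]
Let $Q(J)=|J|^2$ if $k=1$, and $Q(H)=\Cbb^{-1}H:H$ if $k=2$. For functions with two components, quadratic forms are summed over the components.

\begin{lemma}[Dual principle]\label{lem:dual}
In each of the three cases,
\beq\label{dual}
W_X=\min\big\{\langle 1_\Omega\,Q(\nabla^k\Phi)\rangle:\ \Phi\in H^k(\Omega\cap B) \mbox{ for all disks }B,\ \ \Phi-q \mbox{ is periodic}\big\}.
\eeq
\end{lemma}

\begin{proof}
Let $\tau$ be a periodic, symmetric, divergence free $L^2$ field in $\Rbb^2$ with mean $\Sigma$. If $u$ is the minimizer in \eqref{primal}, then $\Sigma:\xi=\langle\tau:\hatna u\rangle=\langle1_\Omega\,\tau:\hatna u\rangle$. Hence
\[
2\Sigma:\xi-\Cbb_*\xi:\xi\le\langle1_\Omega\,\Cbb^{-1}\tau:\tau\rangle.
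\]
Equality holds if $\tau=\Cbb\hatna u$ in $\Omega$. This stress exerts no net force or torque on any disk, so it has an admissible extension into the disks, and the extension has mean $\Cbb_*\xi$. Thus $\Cbb_*^{-1}\Sigma:\Sigma$ is the minimum of the right-hand side over all $\tau$ with mean $\Sigma$.

The admissible $\tau$ are exactly the Hessians, rotated by $\pi/2$, of functions which differ from a quadratic form by a periodic function. The rotation preserves $Q$, fixes $I$, and changes the sign of $H_1$ and $H_2$. Since $\p\Omega$ is smooth, $H^2$ functions on $\Omega$ extend into the disks. This proves (B) and (S). The proof of (C) is the same, with currents and their stream functions.
\end{proof}

In case (C), the right-hand side of \eqref{dual} is the trace of the effective conductivity for insulating disks. So Theorem \ref{thm} also shows that the hexagonal array maximizes this trace.

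We will use two elementary facts. First, for every orthogonal matrix $R$,
\beq\label{rep}
q\circ R=\varrho(R)\,q\qquad\mbox{with $\varrho(R)$ orthogonal}.
\eeq
If $R$ is the rotation $R(t)$ by the angle $t$, then $\varrho(R)$ is $R(t)$, $1$ or $R(2t)$, respectively. Second, let
\[
\Qh(J)=|J|^2\quad(k=1),\qquad \Qh(J)=\frac{J_1^2}{\mu}+\frac{J_2^2}{\Gl+2\mu}\quad(k=2),\qquad \kappa=\frac{\Gl}{\Gl+2\mu}.
\]
Then
\beq\label{Qred}
Q(\nabla^k\Phi)\ge\Qh(\p_y\nabla^{k-1}\Phi).
\eeq
For $k=2$ this follows by minimizing over $\p_x^2\Phi$, and equality holds when $\p_x^2\Phi=\kappa\,\p_y^2\Phi$. We denote by $\Pcal$ the polynomials of degree at most $k-1$, with as many components as $q$.

\section{Test functions}\label{sec:test}

Let $e$ be a segment of length $2+g$, with $g>0$ small, joining the centers of two unit disks. A \emph{frame} of $e$ is an isometry $\iota$ which maps $(\pm(1+g/2),0)$ to the endpoints of $e$. In a frame, the \emph{neck} of $e$ is
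\[
\{|x|<f_g(y),\ |y|<1/3\},\qquad f_g(y)=g/2+1-\sqrt{1-y^2}.
\]
Note that $g+y^2\le2f_g(y)\le g+y^2+y^4$. We say that two $H^k$ functions have the \emph{same data on $e$} if their derivatives of order less than $k$ have the same traces on the part $y=0$ of the neck.

Let $T$ be a triangle whose sides $e_i$ have lengths $2+g_i$ and midpoints $m_i$, where $g=(g_1,g_2,g_3)$ is small. Let $\omega_T$ be $T$ with the unit disks at its vertices removed, and put
\[
E_T(\Phi)=\int_{\omega_T}Q(\nabla^k\Phi).
\]
Choose frames $\iota_i$ of $e_i$ in which $T$ lies in $y>0$. Let $\Pi_i$ be the half $y>0$ of the neck of $e_i$, and let $\Qh_i$ be the form $\Qh$ written in the frame $\iota_i$. The three sets $\Pi_i$ are a fixed distance apart. Removing their parts $y\le1/4$ from $\omega_T$ leaves a uniformly Lipschitz domain $P$.

\begin{lemma}[Keller-type functions]\label{lem:keller}
Let $\ell,\ell_1,\ell_2,\ell_3\in\Pcal$, and suppose that the $J^i=\nabla^{k-1}(\ell-\ell_i)$ are bounded by a fixed constant. If $k=2$, suppose also that $\ell(m_i)=\ell_i(m_i)$. Then there is $\Phi\in H^k(\omega_T)$, having the same data as $\ell_i$ on $e_i$, such that
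\[
E_T(\Phi)\le\frac2\pi\sum_{i=1}^3\sqrt{g_i}\,\big(\Qh_i(J^i)+o(1)\big)\qquad\mbox{as }|g|\to0 .
\]
\end{lemma}

\begin{proof}
The function $\beta=\frac2\pi\arctan t$ satisfies $\int_0^\infty(1+t^2)\beta'^2dt=2/\pi$. So, given $\eta>0$, we can find a smooth $\beta$ which vanishes near $0$, equals $1$ for $t\ge t_0$, and for which this integral is at most $2/\pi+\eta$. In this proof constants may depend on $\eta$.

Set $\Phi=\ell$ outside the sets $\Pi_i$. In $\Pi_i$ we use the frame $\iota_i$ and write $J=J^i$ and $b(y)=\beta(y/\sqrt{g_i})$. For $k=1$ let $\Phi=\ell_i+Jb(y)$. For $k=2$ let
\[
\Phi=\ell_i+J_1\,x\,b(y)+J_2\Big(\int_0^yb+\frac\kappa2x^2b'(y)+\zeta(y)\int_0^\infty(1-b)\Big),
\]
where $\zeta$ is a fixed smooth function equal to $0$ for $y\le1/8$ and to $1$ for $y\ge1/4$. If $t_0\sqrt{g_i}<1/8$, then $\Phi=\ell$ for $y\ge1/4$, and $\Phi$ has the required data.

The term containing $\zeta$ has energy $O(g_i)$. The region $y<t_0\sqrt{g_i}$ has area $O(g_i^{3/2})$, and $|x|=O(g_i)$ there. In this region, for $k=2$,
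\[
\nabla^2\Phi=b'(y)\begin{bmatrix}\kappa J_2&J_1\\J_1&J_2\end{bmatrix}+O(1).
\]
For both values of $k$, the energy in $\Pi_i$ is therefore
\[
\Qh(J)\int_0^{1/3}2f_{g_i}\,b'^2\,dy+O(g_i)\le(2/\pi+\eta)\sqrt{g_i}\,\Qh(J)+O(g_i).
\]
Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

These functions are accurate only to leading order. To obtain a test function which is exact for the hexagonal array, we take the data from the hexagonal solution itself.

Place $X_\Ge$ so that the segment joining $(\pm(1+\Ge/2),0)$ is one of its edges, and let $T_0$ be the lattice triangle above this edge. Let $\Phi_q$ be the minimizer in \eqref{dual} for $X_\Ge$, normalized so that $\Phi_q-q$ has mean zero in the matrix. It is unique and depends linearly on $q$.

Let $q_m$ be the Taylor polynomial of $q$ of degree $k-1$ at $m$. Any frame $\iota(z)=m+Rz$ of an edge of $X_\Ge$ is a symmetry of $X_\Ge$. By uniqueness,
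\beq\label{equiv}
\Phi_q\circ\iota=q_m\circ\iota+\Phi_{q\circ R},\qquad \Phi_{q\circ R}=\varrho(R)\Phi_q .
\eeq
In particular $\Phi_q(-z)=(-1)^k\Phi_q(z)$, and all lattice triangles carry the same energy $F_0:=E_{T_0}(\Phi_q)$. Thus
\beq\label{Whex}
W_{X_\Ge}=F_0/A_0,\qquad A_0:=|T_0|=\sqrt3\,(1+\Ge/2)^2 .
\eeq

Let $N=\{|x|<f_\Ge(y),\ |y|<\Ge\}$. Let $v_q$ be the mean of $\Phi_q$ over $N$, and put $\psi_q=\Phi_q-v_q$. By parity, $\nabla^{k-1}\Phi_q$ has mean zero over $N$. Since $\Ge^{-1}N$ is uniformly Lipschitz, Poincar\'e's inequality gives
\beq\label{poinc}
\|\nabla^j\psi_q\|_{L^2(N)}\lesssim\Ge^{k-j}\|\nabla^k\Phi_q\|_{L^2(N)},\qquad 0\le j\le k .
\eeq

Fix an even cutoff function $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. For any segment $e$ of length $2+g$ with frame $\iota(z)=m+Rz$, define
\beq\label{data}
\ell_e=q_m+v_{q\circ R},\qquad
\psi_e\circ\iota(x,y)=\chi\Big(\frac y\Ge\Big)\,\psi_{q\circ R}\Big(x\,\frac{f_\Ge(y)}{f_g(y)},\,y\Big).
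\eeq
The second formula is used in the neck when $\Ge/2\le g\le2\Ge$. Outside the neck, and for all other $g$, we put $\psi_e=0$. By \eqref{equiv}, $\ell_e$ and $\psi_e$ do not depend on the choice of the frame.

The \emph{cell energy} of a triangle $T$ with small gaps $g$ is
\beq\label{Fdef}
F(g)=\min\big\{E_T(\Phi):\ \Phi \mbox{ has the same data as }\ell_{e_i}+\psi_{e_i}\mbox{ on }e_i,\ i=1,2,3\big\}.
\eeq
A translation of $T$ adds one element of $\Pcal$ to all the data, and an orthogonal map multiplies them by $\varrho(R)$. So $F$ depends only on the congruence class of $T$, and it is a symmetric function of $g_1,g_2,g_3$. By \eqref{equiv}, $\Phi_q$ is admissible in \eqref{Fdef} for $T_0$. It is the minimizer, since a better function, repeated periodically, would improve $\Phi_q$ in \eqref{dual}. Hence
\beq\label{exact}
F(\Ge,\Ge,\Ge)=F_0 .
\eeq

If $k=1$, let $\ell_T$ be the average of the three constants $\ell_{e_i}=q(m_i)$. If $k=2$, let $\ell_T$ be the affine function which agrees with $\ell_{e_i}$ at $m_i$ for each $i$. In both cases put
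\[
J^i(T)=\nabla^{k-1}(\ell_T-\ell_{e_i})=\nabla^{k-1}(\ell_T-q)(m_i).
\]
Finally, using the equilateral triangle of side $2$, define
\beq\label{alpha}
\alpha=\frac2{3\pi}\,\min_{\ell\in\Pcal}\ \sum_{i=1}^3\Qh_i\big(\nabla^{k-1}(\ell-q)(m_i)\big).
\eeq
An elementary computation shows that the minimum is $1$, $1/(\Gl+2\mu)$ and $4/(\Gl+3\mu)$ in cases (C), (B) and (S), respectively. In particular $\alpha>0$.

\begin{lemma}[The hexagonal solution]\label{lem:hex}
As $\Ge\to0$, we have
\[
F_0=(3\alpha+o(1))\sqrt\Ge,\qquad \int_N|\nabla^k\Phi_q|^2=o(\sqrt\Ge),\qquad |v_q|\lesssim1,\qquad \frac2\pi\Qh_i(J^i(T_0))\to\alpha .
\]
\end{lemma}

\begin{proof}
Let $\ell$ minimize the sum in \eqref{alpha} for $T_0$. Apply Lemma \ref{lem:keller} with $\ell_i=q(m_i)$ if $k=1$, and with $\ell_i=q_{m_i}+(\ell-q)(m_i)$ if $k=2$. The function $\ell_i-q$ has parity $(-1)^k$ about $m_i$. So $\Phi-q$ extends periodically, with this parity about every edge midpoint, and the data match on all edges. By \eqref{dual},
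\beq\label{F0up}
F_0\le(3\alpha+o(1))\sqrt\Ge .
\eeq

For the lower bound, use \eqref{F0up} and Poincar\'e's inequality to choose $\ell^*\in\Pcal$ such that $u=\Phi_q-\ell^*$ satisfies $\|u\|_{H^k(P)}\lesssim\Ge^{1/4}$. We work in the frame of $e_i$, with $f=f_\Ge$ and $-\Ge\le y\le1/3$. The mean of a function $w$ over a cross-section of the neck is $\ol w(y)=\frac12\int_{-1}^1w(tf(y),y)\,dt$, and
\beq\label{slice}
\ol w\,'=\ol{\p_yw}+O\big(|y|\,\ol{|\nabla w|}\big).
\eeq
By \eqref{F0up} and the Cauchy-Schwarz inequality,
\beq\label{CS}
\int_{y_0}^{y_1}\ol{|\nabla^ku|}\,dy\lesssim\Ge^{1/4}\Big(\int_{y_0}^{y_1}\frac{dy}f\Big)^{1/2},\qquad \int_{-\Ge}^{1/3}|y|\,\ol{|\nabla^ku|}\,dy\lesssim\Ge^{1/4}.
\eeq

Let $G=\ol{\nabla^{k-1}u}$ and $J_*^i=\nabla^{k-1}(\ell^*-q)(m_i)$. By \eqref{slice} and \eqref{CS}, the oscillation of $G$ is $O(\Ge^{1/4})$ on each of the intervals $[-\Ge,\Ge]$ and $[1/4,1/3]$. The mean of $\nabla^{k-1}u$ over $\iota_i(N)$ is $-J^i_*$, and $u$ is small in $H^k(P)$. Therefore $G(\Ge)=-J_*^i+O(\Ge^{1/4})$ and $G(1/3)=O(\Ge^{1/4})$. It follows that
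\[
J^i_*=\int_\Ge^{1/3}\ol{\p_y\nabla^{k-1}\Phi_q}\,dy+O(\Ge^{1/4}).
\]
Since $\int_0^{1/3}dy/(2f)\le\pi/(2\sqrt\Ge)$, we obtain $|J_*^i|\lesssim1$. By \eqref{Qred} and the Cauchy-Schwarz inequality we also obtain
\beq\label{low}
\int_{\Pi_i\cap\{y>\Ge\}}Q(\nabla^k\Phi_q)\ge\frac2\pi\sqrt\Ge\,\big(\Qh_i(J^i_*)-o(1)\big).
\eeq
The sum of the right-hand sides over $i$ is at least $(3\alpha-o(1))\sqrt\Ge$, by \eqref{alpha}. Comparison with \eqref{F0up} gives the formula for $F_0$ and shows that $\frac2\pi\sum_i\Qh_i(J_*^i)\to3\alpha$. It also shows that the energy in $T_0$ outside the three sets in \eqref{low} is $o(\sqrt\Ge)$. By parity, this proves the second assertion.

For $k=1$ we have $v_q=0$, and $\ell_{T_0}$ is the minimizer in \eqref{alpha}. So the last two assertions are clear.

Let $k=2$. Applying \eqref{slice} and \eqref{CS} to $w=|\nabla u|$, starting from $P$, we get
\[
\ol{|\nabla u|}(y)\lesssim\Ge^{1/4}(\sqrt\Ge+|y|)^{-1/2}.
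\]
One more integration gives $\ol{|u|}(y)\lesssim\Ge^{1/4}$. The mean of $u$ over $\iota_i(N)$ is $\ell_{e_i}(m_i)-\ell^*(m_i)$. Hence $\ell_{T_0}=\ell^*+O(\Ge^{1/4})$ on $T_0$, and $\frac2\pi\sum_i\Qh_i(J^i(T_0))\to3\alpha$. The three terms of this sum are equal by symmetry.

Finally, $\Phi_q-q$ is even and periodic with mean zero, so it has mean zero over $\omega_{T_0}$. Since $\|u\|_{L^1(\omega_{T_0})}\lesssim\Ge^{1/4}$ and $\nabla\ell^*$ is bounded, $\ell^*$ is bounded on $T_0$. Thus $v_q$ is bounded.
\end{proof}

Together with \eqref{Whex}, this proves the formulas for $K_*$, $\mu_*$ and $\sigma_*$ in \eqref{asym}.

\begin{lemma}[Upper bound]\label{lem:upper}
We have $\int|\nabla^k\psi_e|^2=o(\sqrt\Ge)$ uniformly in $e$. Moreover, as $\Ge+|g|\to0$,
\beq\label{upper}
F(g)\le\alpha\sum_i\sqrt{g_i}+o(1)\Big(\sqrt\Ge+\sum_i\sqrt{g_i}\Big).
\eeq
\end{lemma}

\begin{proof}
For $|y|<\Ge$, the change of variables in \eqref{data} is uniformly bi-Lipschitz and has second derivatives $O(\Ge^{-1/2})$. So the first assertion follows from \eqref{poinc} and Lemma \ref{lem:hex}.

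Move $T$ to within distance $O(\Ge+|g|)$ of $T_0$. Since $v_{q\circ R}=\varrho(R)v_q$ and $v_q$ is bounded, we have $J^i(T)=J^i(T_0)+O(\Ge+|g|)$. Apply Lemma \ref{lem:keller} with $\ell=\ell_T$ and $\ell_i=\ell_{e_i}$, and add $\sum_i\psi_{e_i}$ to the resulting function. The sum is admissible in \eqref{Fdef}, and Lemma \ref{lem:hex} gives \eqref{upper}.
\end{proof}

\section{Concavity of the cell energy}\label{sec:concave}

Let $\one=(1,1,1)$, and define the rescaled cell energy by
\[
h_\Ge(s)=\Ge^{-1/2}F(\Ge s_1,\Ge s_2,\Ge s_3).
\]

\begin{lemma}[Holomorphic extension]\label{lem:holo}
There is $\delta_1>0$ such that, for all small $\Ge$, the function $h_\Ge$ extends holomorphically to the complex ball $|s-\one|<\delta_1$, and $|h_\Ge|\lesssim1$ there.
\end{lemma}

\begin{proof}
Write $\omega=\omega_{T_0}$ and $f=f_\Ge$. We pull the cell problem back to $\omega$.

Let $T_s$ be the triangle with gaps $\Ge s_i$ which shares with $T_0$ one vertex and the direction of one side. Its vertices $p_j(s)$, its frames $\iota_i(s)$, and the angles $\vartheta_i(s)$ by which its sides are rotated from those of $T_0$ are holomorphic in $s$. They differ from their values at $s=\one$ by $O(\Ge|s-\one|)$. Put $p_j=p_j(\one)$.

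Choose smooth functions $\theta_1,\theta_2,\theta_3$ on $\ol\omega$ with sum $1$, such that $\theta_j=1$ on the circular arc around $p_j$ and $\theta_j=0$ on the other two arcs. In each $\Pi_i$ we take them to be $(f\pm x)/(2f)$ and $0$. On $P$ their derivatives can be taken bounded uniformly in $\Ge$. Choose also uniformly smooth functions $\zeta_i$ which are $1$ on $\Pi_i$ and $0$ on the other two half-necks. Define
\[
\Psi_s(z)=\sum_j\theta_j(z)\big[p_j(s)+R(\vartheta(z,s))(z-p_j)\big],\qquad \vartheta(z,s)=\sum_i\zeta_i(z)\vartheta_i(s).
\]
On $P$ we have $\Psi_s={\rm id}+O(\Ge|s-\one|)$ in $C^2$. On $\Pi_i$, in the frames $\iota_i(\one)$ and $\iota_i(s)$,
\beq\label{Psineck}
\Psi_s(x,y)=\Big(x+(s_i-1)\frac{\Ge x}{2f(y)},\ y\Big)=\Big(x\,\frac{f_{\Ge s_i}(y)}{f(y)},\ y\Big).
\eeq
Let $w=\Ge f^{-3/2}$ on each $\Pi_i$ and $w=\Ge$ elsewhere. Since $|x|\le f$ and $|f'|\lesssim\sqrt f$, we have for complex $s$
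\beq\label{Psibd}
|\nabla\Psi_s-I|\lesssim|s-\one|,\qquad|\nabla^2\Psi_s|\lesssim|s-\one|\,w .
\eeq
For real $s$ near $\one$, the map $\Psi_s$ is a local diffeomorphism which takes $\p\omega$ bijectively onto $\p\omega_{T_s}$. Hence it is a diffeomorphism of $\omega$ onto $\omega_{T_s}$.

By the chain rule, $E_{T_s}(\varphi\circ\Psi_s^{-1})=B_s(\varphi,\varphi)$ for a symmetric bilinear form $B_s$. Its coefficients are rational in the derivatives of $\Psi_s$, with powers of $\det\nabla\Psi_s$ as denominators. By \eqref{Psibd}, $B_s$ is holomorphic in a fixed ball around $\one$, and
\beq\label{Bs}
|B_s(\varphi,\varphi')-B_{\one}(\varphi,\varphi')|\lesssim|s-\one|\,\|\varphi\|\,\|\varphi'\|,
\eeq
where
\[
\|\varphi\|^2=\int_\omega|\nabla^k\varphi|^2+(k-1)\int_\omega w^2|\nabla\varphi|^2 .
\]

For $k=2$ we claim that
\beq\label{hardy}
\int_\omega w^2|\nabla\varphi|^2\lesssim\int_\omega|\nabla^2\varphi|^2+\sqrt\Ge\,\sum_i\ \inf_{0\le y_0\le\Ge}\ol{|\nabla\varphi|^2}(y_0),
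\eeq
where the $i$th mean is taken in $\Pi_i$. Indeed, integration along the curves $x=tf(y)$ and the bound $\int dy/f\lesssim\Ge^{-1/2}$ give
\[
\ol{|\nabla\varphi|^2}(y)\lesssim\ol{|\nabla\varphi|^2}(y_0)+\Ge^{-1/2}\int_\omega|\nabla^2\varphi|^2 .
\]
By Poincar\'e's inequality the same bound holds for $\int_P|\nabla\varphi|^2$. Since $\int w^2f\,dy\lesssim\sqrt\Ge$ in $\Pi_i$ and $w\lesssim\Ge$ in $P$, \eqref{hardy} follows.

Let $V\subset H^k(\omega)$ consist of the functions with zero data on the three sides. By \eqref{hardy}, $\|\varphi\|^2\lesssim B_{\one}(\varphi,\varphi)$ for real $\varphi\in V$, and for $k=1$ this is trivial. By \eqref{Bs}, there is $\delta_1>0$, independent of $\Ge$, such that the operator $L_s:V\to V'$ induced by $B_s$ has a uniformly bounded holomorphic inverse for $|s-\one|<\delta_1$.

It remains to lift the data. Let $R_i(s)$ be the linear part of $\iota_i(s)$, and let $e_i(s)$ be the sides of $T_s$. By \eqref{data} and \eqref{Psineck}, the data pulled back to the $i$th side of $T_0$ are those of
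\[
(\ell_{e_i(s)}\circ\iota_i(s))(s_ix,y)+\psi_{q\circ R_i(s)}(x,y).
\]
Both terms are holomorphic in $s$, by \eqref{rep}. The first differs from its value at $s=\one$ by a polynomial $r_i=b_0+b_1x+b_2y$ with $b_0,b_2=O(\Ge)$ and $b_1=O(1)$. For $k=1$ we have $b_1=b_2=0$. So the function
\[
\varphi_s=\Phi_q+\sum_i\Big[\chi\big(y/\sqrt\Ge\big)\,r_i+\chi(y/\Ge)\big(\psi_{q\circ R_i(s)}-\psi_{q\circ R_i(\one)}\big)\Big],
\]
where the $i$th term is defined on $\Pi_i$ and extended by zero, has the required data and is holomorphic in $s$.

The derivatives of order $k$ of $\chi(y/\sqrt\Ge)r_i$ are $O(\Ge^{-1/2})$, and they are supported on a set of area $O(\Ge^{3/2})$. The other terms are controlled by \eqref{poinc} and Lemma \ref{lem:hex}. Thus $\int_\omega|\nabla^k\varphi_s|^2\lesssim\sqrt\Ge$. For $k=2$, \eqref{poinc} also shows that $|\nabla\varphi_s|^2$ has bounded mean on each $\Pi_i\cap\{y<\Ge\}$. So \eqref{hardy} gives $\|\varphi_s\|^2\lesssim\sqrt\Ge$.

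Let $d_s=B_s(\varphi_s,\cdot)\in V'$. For real $s$,
\[
F(\Ge s)=\min_{\varphi\in\varphi_s+V}B_s(\varphi,\varphi)=B_s(\varphi_s,\varphi_s)-d_s(L_s^{-1}d_s).
\]
The last expression is holomorphic and $O(\sqrt\Ge)$ for $|s-\one|<\delta_1$.
\end{proof}

\begin{lemma}[Cell inequality]\label{lem:cell}
There are $g_0,c_1>0$ with the following property. For every small $\Ge$ there is a number $\Lambda$, comparable to $\Ge^{-1/2}$, such that every triangle $T$ with gaps $0<g_i\le g_0$ satisfies
\beq\label{cell}
F(g)\le F_0+\Lambda\,(|T|-A_0)-\frac{c_1}{\sqrt\Ge}\sum_i\big(\sqrt{g_i}-\sqrt\Ge\big)^2 .
\eeq
\end{lemma}

\begin{proof}
By Lemma \ref{lem:holo} and Montel's theorem, every sequence $\Ge\to0$ has a subsequence along which $h_\Ge$ converges near $\one$, with all derivatives, to a function $h$. Lemma \ref{lem:upper} gives $h(s)\le\alpha\sum_i\sqrt{s_i}$ for real $s$. By \eqref{exact} and Lemma \ref{lem:hex}, equality holds at $s=\one$. Therefore
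\[
\nabla h(\one)=\frac\alpha2\one,\qquad\nabla^2h(\one)\le-\frac\alpha4I .
\]
Since $F$ is symmetric, the three first derivatives of $h_\Ge$ at $\one$ have a common value $\gamma_\Ge$. We have shown that $\gamma_\Ge\to\alpha/2$, and that $\nabla^2h_\Ge(\one)\le-\frac\alpha5I$ for small $\Ge$. The third derivatives are uniformly bounded near $\one$ by Cauchy's estimates. So there is $\delta>0$, independent of $\Ge$, such that
\beq\label{near}
h_\Ge(s)\le h_\Ge(\one)+\gamma_\Ge\sum_i(s_i-1)-\frac\alpha{12}|s-\one|^2\qquad\mbox{for }|s-\one|\le\delta .
\eeq

The area is a smooth symmetric function of the gaps. With $g=\Ge s$ and $A'=(2+\Ge)/(2\sqrt3)$, it satisfies
\[
|T|-A_0=\Ge A'\sum_i(s_i-1)+O(\Ge^2|s-\one|^2).
\]
Set $\Lambda=\gamma_\Ge/(A'\sqrt\Ge)$, $S=\sum_i(\sqrt{s_i}-1)^2$, and
\[
\Delta=\Ge^{-1/2}\big[F_0+\Lambda(|T|-A_0)-F(g)\big]=h_\Ge(\one)-h_\Ge(s)+\gamma_\Ge\sum_i(s_i-1)+O(\Ge|s-\one|^2).
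\]
The inequality \eqref{cell} is equivalent to $\Delta\ge c_1S$. For $|s-\one|\le\delta$ it follows from \eqref{near}, because $S\le|s-\one|^2$.

Suppose that $|s-\one|\ge\delta$. Then $S\ge c_\delta(1+|s|)$ for some $c_\delta>0$, and $\Ge|s-\one|^2\lesssim(\Ge+g_0)(1+|s|)$. We use \eqref{upper}, the limits $h_\Ge(\one)\to3\alpha$ and $\gamma_\Ge\to\alpha/2$, and the identity
\[
\sqrt t=1+\tfrac12(t-1)-\tfrac12(\sqrt t-1)^2 .
\]
They give $\Delta\ge\frac\alpha2S-o(1)(1+|s|)$ as $\Ge+g_0\to0$. Since $c_\delta$ depends on neither $\Ge$ nor $g_0$, we obtain $\Delta\ge\frac\alpha4S$ when $g_0$ and $\Ge$ are small.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

We first consider cases (C), (B) and (S). Fix a small $g_0$ as in Lemma \ref{lem:cell}. Add auxiliary points to $X$ periodically, keeping all mutual distances at least $1.9$, until no further point can be added. No disks are placed at the auxiliary points. Take a periodic Delaunay triangulation of the enlarged set.

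Each triangle has sides at least $1.9$ and circumradius less than $1.9$. By the law of sines all its angles exceed $\pi/6$. Hence its largest angle lies in $[\pi/3,2\pi/3]$.

Call an edge \emph{tight} if both its endpoints belong to $X$ and its length is at most $2+g_0$. Call a triangle tight if its three edges are tight. A tight edge meets only the two disks at its ends, and a tight triangle satisfies $T\cap\Omega=\omega_T$.

Let $\Theta_T$ be $1/\pi$ times the sum of the angles of $T$ at those vertices which belong to $X$. All sums over $T$ below are taken over one period. We have $\sum_T\Theta_T=2n$ and $\sum_T|T|=|Y|=2nA_0$. Hence
\beq\label{count}
\sum_T\big(|T|-\Theta_TA_0\big)=0 .
\eeq

\begin{lemma}[Excess area]\label{lem:area}
There is $c_2>0$ such that, for small $\Ge$, every triangle which is not tight satisfies $|T|-\Theta_TA_0\ge c_2$.
\end{lemma}

\begin{proof}
Recall that $A_0=\sqrt3+O(\Ge)$. If $T$ has an auxiliary vertex, then $\Theta_T\le5/6$, while $|T|\ge\frac{\sqrt3}4(1.9)^2>0.9\sqrt3$.

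Otherwise all sides are at least $2$. Each angle then has sine at least $2/3.8>1/2$, so the largest angle stays a fixed amount below $2\pi/3$. On the compact set of such triangles the area is at least $\sqrt3$, with equality only for the equilateral triangle of side $2$. Since $T$ has a side of length at least $2+g_0$, its area exceeds $\sqrt3$ by a fixed amount.
\end{proof}

We now define the test function $\Phi$ in $\Omega$. In a tight triangle, let $\Phi$ be the minimizer in \eqref{Fdef}. In any other triangle let
\beq\label{loose}
\Phi=q+\sum_{e\ \rm tight}\big[\eta_e\,(\ell_e-q)+\psi_e\big].
\eeq
Here the sum is over the tight sides of the triangle. The function $\eta_e$ is a fixed radial cutoff about the midpoint of $e$, equal to $1$ within distance $1/4$ and to $0$ beyond distance $0.4$. Since the angles exceed $\pi/6$, its support does not meet the other two sides.

On a tight edge, $\Phi$ has the data of $\ell_e+\psi_e$ from both sides. Near every other edge it equals $q$. So $\Phi$ is of class $H^k$ in $\Omega$, and $\Phi-q$ is periodic. By Lemmas \ref{lem:hex} and \ref{lem:upper}, the energy of \eqref{loose} in a triangle is bounded independently of $\Ge$.

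Let $d(T)=\sum_i(\sqrt{g_i}-\sqrt\Ge)^2$ if $T$ is tight, and $d(T)=1$ otherwise. There is $c_3>0$ such that, for small $\Ge$, every triangle satisfies
\beq\label{all}
\int_{T\cap\Omega}Q(\nabla^k\Phi)\le\Theta_TF_0+\Lambda\big(|T|-\Theta_TA_0\big)-\frac{c_3}{\sqrt\Ge}\,d(T).
\eeq
For tight triangles this is Lemma \ref{lem:cell}. For the others it follows from Lemma \ref{lem:area}, because the left-hand side is bounded while $\Lambda$ is comparable to $\Ge^{-1/2}$.

We sum \eqref{all} and use \eqref{dual}, \eqref{count} and \eqref{Whex}. This gives
\beq\label{final}
W_X\le W_{X_\Ge}-\frac{c_3}{2nA_0\sqrt\Ge}\sum_Td(T).
\eeq
If all triangles at a point $p\in X$ are tight, then there are exactly six of them, and their other vertices are the six points of $X$ nearest to $p$. Every other $p\in X$ is a vertex of a triangle with $d(T)=1$. Hence $nD(X)\lesssim\sum_Td(T)$. Since $W_{X_\Ge}\lesssim\sqrt\Ge$, we conclude that
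\[
W_X\le W_{X_\Ge}\big(1-cD(X)/\Ge\big).
\]
This implies \eqref{mainineq} for $K_*$, $\mu_*$ and $\sigma_*$. If $W_X=W_{X_\Ge}$, then $d(T)=0$ for all $T$. All triangles are then equilateral with side $2+\Ge$ and with vertices in $X$, so $X$ is congruent to $X_\Ge$.

\medskip
\noindent{\sl The case of holes}.
Take $k=1$, $q(z)=z$, and $Q(\nabla\Phi)=\Cbb\hatna\Phi:\hatna\Phi$. By \eqref{holes}, formula \eqref{dual} holds with $W_X=4K_\circ$. The normalized minimizer $\Phi_q$ commutes with the symmetries of $X_\Ge$. So \eqref{equiv} holds if $\Phi_{q\circ R}$ is defined to be $R\Phi_q$, and we keep the definition \eqref{data}. The new difficulty is that Korn's inequality is not uniform in the necks. We remove it by restricting the class of test functions.

Call a field $\Phi$ on $\omega_T$ \emph{symmetric} if, in each $\Pi_i$, the field $(u_1,u_2)=\iota_i^{-1}\circ\Phi\circ\iota_i$ has $u_1$ odd and $u_2$ even in $x$. The field $\Phi_q$ is symmetric, and adding $\psi_{e_i}$ preserves symmetry. We take the minimum in \eqref{Fdef} over symmetric fields only. Then $F$ is still a symmetric function of the gaps, and \eqref{exact} still holds.

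For a symmetric field, the rotation $\p_yu_1-\p_xu_2$ is odd in $x$. Cut $\Pi_i$ along lines $y={\rm const}$ into pieces whose length is comparable to their width. After scaling these pieces are uniformly Lipschitz, and the rotation has mean zero on each of them. We apply Korn's inequality on each piece, and then on $P$, which overlaps $\Pi_i$. This gives
\beq\label{korn}
\int_{\omega_T}|\nabla\Phi|^2\lesssim E_T(\Phi)\qquad\mbox{for symmetric }\Phi .
\eeq
In the same way, $\int_N|\nabla\Phi_q|^2\lesssim\int_NQ(\nabla\Phi_q)$. It remains to check the lemmas.

Inequality \eqref{Qred} holds with
\[
\Qh(J)=E_0J_2^2,\qquad E_0=\frac{4\mu(\Gl+\mu)}{\Gl+2\mu},
\]
where $J$ is expressed in the frame. Equality holds when $\p_xu_1=-\kappa\,\p_yu_2$ and the shear strain vanishes.

Let $\ell_T$ be the circumcenter of $T$. Then $J^i(T)=\ell_T-m_i$ has the form $(0,j_i)$ in the frame of $e_i$. In Lemma \ref{lem:keller}, which we need only for these data, we use in $\Pi_i$ the symmetric field
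\[
(u_1,u_2)=j_i\big(-\kappa\,x\,b'(y),\ b(y)\big).
\]
Its shear strain is bounded, so the same computation gives the conclusion of that lemma.

In Lemma \ref{lem:hex}, take $\ell^*$ to be the mean of $\Phi_q$ over $P$. By symmetry this is the center of $T_0$. Inequality \eqref{korn} supplies \eqref{CS}, and the proof gives the lemma with $\alpha=2E_0/(3\pi)$. This proves the last formula in \eqref{asym}. Lemma \ref{lem:upper} follows as before.

In Lemma \ref{lem:holo} we transform the values of $\Phi$ as well as the variables. We write
\[
\Phi\circ\Psi_s=R(\vartheta)\varphi+\sum_i\zeta_i\big[m_i(s)-R(\vartheta_i(s))\,m_i(\one)\big],
\]
where $m_i(s)$ are the midpoints of the sides of $T_s$. In $\Pi_i$, the fields $\Phi\circ\Psi_s$ and $\varphi$ have the same components in their respective frames. By \eqref{Psineck}, $\Phi$ is admissible exactly when $\varphi\in\Phi_q+V$, where $V$ now consists of the symmetric fields with zero data. The matrix $(\nabla\Phi)\circ\Psi_s$ is affine in $\varphi$ and holomorphic in $s$, and
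\[
|(\nabla\Phi)\circ\Psi_s-\nabla\varphi|\lesssim|s-\one|\,\big(|\nabla\varphi|+\Ge(1+|\varphi|)1_P\big).
\]
The argument for \eqref{hardy} gives $\int_P|\varphi|^2\lesssim\Ge^{-1/2}\int_\omega|\nabla\varphi|^2$ for $\varphi\in V$, and we have $\int_P|\Phi_q|^2\lesssim1$.

The pulled-back energy of $\Phi_q+\varphi$ is therefore a quadratic polynomial in $\varphi\in V$ whose coefficients are holomorphic in $s$. Its constant term is $O(\sqrt\Ge)$, and its linear term has norm $O(\Ge^{1/4})$. By \eqref{korn}, its quadratic part is uniformly invertible near $s=\one$. So its critical value is holomorphic and $O(\sqrt\Ge)$, which is the assertion of Lemma \ref{lem:holo}.

Lemma \ref{lem:cell} and the derivation of \eqref{final} use nothing else. We obtain $K_\circ(X)\le K_\circ(X_\Ge)(1-cD(X)/\Ge)$, with the same case of equality. This proves Theorem \ref{thm}. \qed

\end{document}
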